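\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Counting Integral Lam\'e Equations by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hfill $\square$ \medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dahmen's formula, which counts the Lam\'e
equations of integral index $n$ whose projective monodromy group is
dihedral of order $2N$. The $n$ cells of the associated dessin
d'enfant share $2n+1$ corners, and each has at least two. So one cell
is a triangle and the others are bigons, and the formula can be read
off. The passage from equations to dessins is proved as well.
\end{abstract}

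\section{Introduction}

Let $n\in\Z$ and $B\in\C$, and let $p(z)=4z^3-g_2z-g_3$ have three
distinct roots. These data define the integral Lam\'e equation of
\emph{index} $n$,
\begin{equation}\label{lame}
p(z)\frac{d^2y}{dz^2}+\frac12p'(z)\frac{dy}{dz}-(n(n+1)z+B)y=0.
\end{equation}
Two such equations are \emph{scalar equivalent} if a substitution
$z\mapsto\lambda z$, $\lambda\in\C^*$, turns one into the other. For
$N\in\N=\{1,2,\dots\}$ we write $L(n,N)$ for the number of
equivalence classes of index $n$ whose projective monodromy group is
dihedral of order $2N$. No other finite groups occur \cite{BW}.

Chiarellotto \cite{Ch} determined $L(1,N)$, using Klein's theorem on
pull-backs of hypergeometric equations. Li\c{t}canu \cite{Li} reduced
the general problem to a count of dessins d'enfants, and Dahmen
\cite{Da} carried out this count. He sorts the dessins into six
families of shapes, enumerates three, excludes the other three, and
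treats $n=1$ separately. A second proof is due to Wu \cite{Wu}; see
also \cite{CWW}. It is uniform in $n$ and also handles the full
monodromy group, which we do not consider. It rests on the theorem of
Eremenko, Mondello and Panov \cite[Thm.~E]{EMP} that decomposes
spherical tori into balanced spherical triangles, and on the
classification of such triangles with integral angles.

In this article a count of corners takes the place of both the sorting
into shapes and the spherical geometry, and the impossible
ramification type is excluded by comparing a multiplicity with a
degree. We also derive the correspondence between equations and
dessins directly, so no result of the papers above is assumed. We use
only textbook facts on dessins, elliptic functions and second order
equations.

Several ingredients are borrowed. The loops and tails below, their
lengths, the remark that a cell cannot be bounded by one loop alone,
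and the final division by a rotation of order three all occur in
\cite{Da}. The normal form we reach, a triangle with three chains of
bigons, is the hemisphere with attached hemispheres of
\cite{EMP,Wu}, and Wu points out that it yields Dahmen's dessins.
The symmetric quotient of solutions in section \ref{equations} is
classical \cite[\S23.7]{WW}. Our contribution is the short way to the
normal form, together with the degree argument.

\section{The Combinatorics}

A \emph{Belyi cover} is a nonconstant rational function
$F:\PP\to\PP$ that is unramified outside the fibres above
$0,1,\infty$. Its \emph{dessin} is the graph $F^{-1}([0,1])$, with
black vertices above $0$ and white vertices above $1$. This gives a
bijection between Belyi covers, up to M\"obius transformations of the
source, and connected bicoloured graphs on the sphere, up to
orientation preserving homeomorphism \cite[Ch.~1, 2]{LZ}. The valency
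of a vertex is the multiplicity of $F$ there. A pole of order $m$
corresponds to a cell, an open disc whose boundary walk has $2m$
edges.

Let $n,N\in\N$. Table \ref{table} collects the five ramification
tables of \cite{Ch,Da}. We refer to cases Ia--Id together as case I.
The points in a fibre are not labelled.

\begin{table}[h!]
\centering
\begin{tabular}{c|l|l|l}
case & above $0$ & above $1$ & above $\infty$\\
\hline
Ia & $2n+1,1,1,1,2,\dots,2$ & $2,\dots,2$ & $N,\dots,N$\\
Ib & $2n+1,1,1,2,\dots,2$ & $1,2,\dots,2$ & $N,\dots,N$\\
Ic & $2n+1,1,2,\dots,2$ & $1,1,2,\dots,2$ & $N,\dots,N$\\
Id & $2n+1,2,\dots,2$ & $1,1,1,2,\dots,2$ & $N,\dots,N$\\
II & $2n+1,1,2,\dots,2$ & $2,\dots,2$ & $N/2,N/2,N,\dots,N$
\end{tabular}
\caption{Multiplicities. Each list has sum $nN$, and a dotted run may
be empty.}
\label{table}
\end{table}

\begin{theorem}\label{dessins}
For $n,N\in\N$ there are exactly
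\[
D(n,N):=\frac{n(n+1)}{12}(N-1)(N-2)+\frac23\,\varepsilon(n,N)
\]
dessins with ramification as in table \ref{table}, and all belong to
case I. Here $\varepsilon(n,N)=1$ if $n\equiv1\pmod 3$ and $3\mid N$,
and $\varepsilon(n,N)=0$ otherwise.
\end{theorem}

\begin{proof}
In case I the dessin has a vertex $P$ of valency $2n+1\geq3$, and all
other valencies are at most $2$. So it consists of loops at $P$ and of
tails running from $P$ to a vertex of valency $1$. Cut the sphere open
along the dessin. The $n$ cells become polygons, whose \emph{corners}
we take to be the $2n+1$ angles at $P$. A \emph{side}, running from
one corner to the next, either goes round a loop or goes out and back
along a tail. To recover the sphere, a side of the first kind is
glued to another side, and a side of the second kind is folded at its
midpoint. Since the colours alternate, a side has an even number of
edges. Call half this number its \emph{length}. Every polygon then has
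perimeter $N$.

\emph{Every polygon has at least two corners.} Otherwise it has a
single side, of length $N$. This side is folded, or else glued to
another side of length $N$, which is again a whole boundary. These
one or two polygons form a closed surface, hence the whole sphere.
That leaves at most two corners in total, a contradiction.

As $n$ polygons share $2n+1$ corners, \emph{one is a triangle and the
other $n-1$ are bigons}.

Consider the graph with a node for each polygon and an edge for each
pair of glued sides. It is connected, and it is a tree because every
loop separates the sphere. So the bigons form three chains, possibly
empty, which start at the three sides of the triangle and each end in
a folded side. Number the sides of the triangle counterclockwise. Let
$a_i$ be the length of side $i$ and $k_i$ the number of bigons in its
chain. These integers satisfy
\begin{equation}\label{data}
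k_1+k_2+k_3=n-1,\quad k_i\geq0,\qquad a_1+a_2+a_3=N,\quad a_i\geq1.
\end{equation}
They determine the dessin, since the lengths along chain $i$ must be
$a_i$, $N-a_i$, $a_i$, and so on.

Conversely, given a solution of (\ref{data}), attach such chains to a
triangle. The result is again a disc with three sides. Folding these
sides gives a sphere on which all $2n+1$ corners meet in one black
vertex. The three midpoints have valency $1$ and the remaining
vertices have valency $2$, so we obtain a dessin of case I.

The only choice made in passing from a dessin to (\ref{data}) was that
of the first side of the triangle. Hence the dessins of case I are the
orbits of the $\binom{n+1}2\binom{N-1}2$ solutions of (\ref{data})
under cyclic shifts of the indices. A nontrivial shift fixes a
solution only if all $k_i=(n-1)/3$ and all $a_i=N/3$. So the number of
orbits is
\[
\frac13\left(\binom{n+1}2\binom{N-1}2+2\varepsilon(n,N)\right)=D(n,N).
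\]

Finally, suppose that $F$ belongs to case II. Put its zeros of
multiplicity $1$ and $2n+1$ at $z=0$ and $z=\infty$. Then
$F(F-1)=z\,r(z)^2$ with $r$ rational, and
$g(w):=1-2F(w^2)+2w\,r(w^2)$ satisfies $g(w)g(-w)=1$. Therefore
\[
F(w^2)=-\frac{(g(w)-1)^2}{4g(w)}.
\]
This shows that $g$ has degree $nN$, that it takes the value $1$ at
$\infty$ with multiplicity $2n+1$, and that its zeros and poles have
order $N/2$ or $N$. So $g=h^{N/2}$, where $h$ is a rational function
of degree $2n$ with multiplicity $2n+1$ at $\infty$. This is absurd.
\end{proof}

\section{The Equations}\label{equations}

In \cite{Da} the next theorem is deduced from theorem \ref{dessins}
by quoting \cite[Prop.~3.1]{Li}. We give a direct argument.

\begin{theorem}\label{sum}
For all $n\in\Z$ and $N\in\N$,
\[
\sum_{d\mid N}L(n,d)=\frac{n(n+1)}{12}(N-1)(N-2)+\frac23\,\varepsilon(n,N).
\]
\end{theorem}

\begin{proof}
Both sides are invariant under $n\mapsto-1-n$, so let $n\geq0$. Let
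$\wp$ be the Weierstrass function with invariants $g_2,g_3$, and
$\Lambda$ its lattice. The substitution $z=\wp(u)$ turns (\ref{lame})
into
\begin{equation}\label{elliptic}
y''=(n(n+1)\wp(u)+B)y.
\end{equation}
The exponents at a lattice point are $-n$ and $n+1$. Their difference
is odd and $\wp$ is even, so the Frobenius recursion, which moves in
steps of two, is never obstructed. It gives solutions
$u^{-n}(1+\cdots)$ and $u^{n+1}(1+\cdots)$, one even and one odd. Thus
all solutions are meromorphic on $\C$, and the monodromy of
(\ref{lame}) is the action on them of the deck transformations
$u\mapsto\pm u+\omega$, $\omega\in\Lambda$, of $\wp$.

If $n=0$, then $u$ or some $e^{cu}$ with $c\neq0$ is a quotient of
solutions. Neither is periodic under a sublattice of finite index, so
both sides of the formula vanish. From now on let $n\geq1$.

Fix $p$, and write $m_f(u)$ for the multiplicity of a map $f$ at $u$.
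Call a nonconstant meromorphic function $f$ on $\C$ \emph{admissible}
if
\begin{itemize}
\item[(a)] $m_f=2n+1$ on $\Lambda$ and $m_f=1$ elsewhere;
\item[(b)] $f(0)=1$, $f(-u)=1/f(u)$, and $f^N$ is $\Lambda$-periodic.
\end{itemize}
We match the pairs $\{f,1/f\}$ of admissible functions first with
covers and then with equations.

\medskip
\emph{The pairs correspond bijectively to the covers of case I whose
zero of multiplicity $2n+1$ is $\infty$ and whose three simple points
above $\{0,1\}$ are the roots of $p$.}

Put $R(t)=(2-t^N-t^{-N})/4$. It has multiplicity $2$ at the points
$t^N=\pm1$, which form the fibres above $0$ and $1$, multiplicity $N$
above $\infty$, and multiplicity $1$ elsewhere. If $f$ is admissible,
then $R\circ f$ is even and elliptic. So there is a rational function
$F$ with
\begin{equation}\label{square}
F\circ\wp=R\circ f,\qquad\text{whence}\qquad
m_F(\wp(u))\,m_\wp(u)=m_R(f(u))\,m_f(u).
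\end{equation}
On $\frac12\Lambda$ we have $f^N=\pm1$ by (b), so there $m_\wp=m_R=2$
and $m_F=m_f$. Elsewhere $m_\wp=m_f=1$, so $m_F=m_R$. Thus $F$ is a
Belyi cover with the required multiplicities at the required points.
It has $\deg F-n+2$ points above $\{0,1\}$. By Riemann--Hurwitz it has
$\deg F+2$ points above $\{0,1,\infty\}$. So it has $n$ poles and
belongs to case I. Moreover $F$ determines $\{f^N,f^{-N}\}$, and hence
$\{f,1/f\}$ because $f(0)=1$.

Conversely, such a cover satisfies $F(F-1)=p\,r^2$ with $r$ rational.
For the elliptic function $g:=1-2F(\wp)+2\wp'r(\wp)$ we get
$g(u)g(-u)=1$ and $g+1/g=2-4F(\wp)$. So $g(0)=1$, and all zeros and
poles of $g$ have order $N$. Hence $g=f^N$ with $f$ meromorphic on
$\C$ and $f(0)=1$. The product $f(u)f(-u)$ has $N$-th power $1$, so it
is the constant $1$. Thus (b) and (\ref{square}) hold, and
(\ref{square}) gives (a).

\medskip
\emph{The pairs correspond bijectively to the values of $B$ for which
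the projective monodromy group of (\ref{lame}) is dihedral of order
$2d$ with $d\mid N$.}

Recall that $f$ is a quotient of two independent solutions of $y''=Qy$
if and only if its Schwarzian derivative
$S(f)=(f''/f')'-\frac12(f''/f')^2$ equals $-2Q$. The function $S(f)$
is holomorphic where $m_f=1$, and its expansion begins with
$\frac12(1-m^2)(u-u_0)^{-2}$ where $m_f(u_0)=m>1$.

Let $f$ be admissible. Translations by $\Lambda$ multiply $f$ by
roots of unity, which form a group of some order $d\mid N$. So
$S(f)+2n(n+1)\wp$ is elliptic. By (a) it has at most one simple pole
modulo $\Lambda$, so it is a constant $-2B$. Thus $f$ is a quotient of
solutions of (\ref{elliptic}). By (b) the projective monodromy group
is $\{t\mapsto\zeta t^{\pm1}:\zeta^d=1\}$, which is dihedral of order
$2d$.

Here $d>1$. Otherwise $f$ would be admissible for $N=1$ and give a
cover, whereas $D(n,1)=0$. Any other admissible function with the same
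$B$ is $M\circ f$, for a M\"obius transformation $M$. This $M$ fixes
$1$. It also conjugates a nontrivial map $t\mapsto\zeta t$ to a map of
the same form, so it preserves $\{0,\infty\}$. Hence $M(t)=t^{\pm1}$,
which proves injectivity.

For surjectivity, suppose that the group is dihedral of order $2d$
with $d\mid N$. Translations preserve the Wronskian, so $\Lambda$ acts
on the solutions of (\ref{elliptic}) through a finite abelian subgroup
of $SL_2(\C)$. It therefore acts diagonally, with characters
$\chi^{\pm1}$. There is a $\chi$-eigenvector $y$ such that $y(u)$ and
$y(-u)$ are independent. Indeed, if $\chi\neq\chi^{-1}$ any one will
do, since $y(-u)$ has character $\chi^{-1}$. If $\chi=\chi^{-1}$ the
action is scalar, and we take the sum of the even and the odd
solution. Being neither even nor odd, $y$ has order $-n$ at $0$. So
\[
f(u):=(-1)^n\,y(u)/y(-u)
\]
satisfies $f(0)=1$, $f(-u)=1/f(u)$ and
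$f(u+\omega)=\chi(\omega)^2f(u)$. Comparing group orders, we see that
$\chi^2$ has order $d$, and (b) follows. Property (a) holds because
the exponents on $\Lambda$ differ by $2n+1$ and the Wronskian is a
nonzero constant.

\medskip
Now let $p$ vary. Every cover of case I takes the position above, for
some $p$, once we send its zero of multiplicity $2n+1$ to $\infty$ and
make its three simple points above $\{0,1\}$ sum to $0$. This fixes
the coordinate up to $z\mapsto\lambda z$. Such a substitution amounts
to rescaling $u$ and $\Lambda$, which is compatible with both
bijections. So the scalar equivalence classes counted by
$\sum_{d\mid N}L(n,d)$ correspond to the dessins of case I, and
theorem \ref{dessins} applies.
\end{proof}

Let $\phi(N)$ and $\Psi(N)$ be the numbers of elements of order $N$ in
$\Z/N\Z$ and in $(\Z/N\Z)^2$. Sorting elements by their order gives
$\sum_{d\mid N}\phi(d)=N$ and $\sum_{d\mid N}\Psi(d)=N^2$. Since
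$(N-1)(N-2)=N^2-3N+2$, M\"obius inversion of theorem \ref{sum} yields
Dahmen's formula.

\begin{corollary}
For every $n\in\Z$ we have $L(n,1)=0$ and
\[
L(n,N)=\frac{n(n+1)}{12}\bigl(\Psi(N)-3\phi(N)\bigr)+\frac23\,\epsilon(n,N)
\qquad(N\geq2),
\]
where $\epsilon(n,N)=1$ if $n\equiv1\pmod 3$ and $N=3$, and
$\epsilon(n,N)=0$ otherwise.
\end{corollary}

\end{document}
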